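\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[a4paper,margin=1.02in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bs}{\mathbf s}
\newcommand{\bq}{\mathbf q}
\newcommand{\sbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\title{A short proof of the shifted-pole theorems\\
for classical Witten zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
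\maketitle

\begin{abstract}
Matuzas proved that for $r\geq5$ the Witten zeta function of type $A_r$ has a pole at
\[
 q_r^A=\frac{2(r-4)}{r^2+r-4},
\]
of order two when $r=12$ or $20$ and of order one otherwise, and he computed its leading coefficient. We give a short, self-contained proof of this theorem, with all its explicit formulas. The same lemmas yield his theorems for types $B$, $C$, and $D$. One residue formula, obtained by Poisson summation, gives both the simple and the double poles, and one difference operator evaluates the chamber sums in all four types. The proof needs no flag-residue calculus, twisted cycles, or $q$-Chu--Vandermonde sums.
\end{abstract}

\noindent\textbf{Generative-AI disclosure.}
This paper was written by an AI model. No step depends on a computer calculation.

\section{Introduction}
The coefficient of a Witten zeta function at a candidate pole is a sum of integrals over faces of the Weyl chamber, and these integrals can cancel. Matuzas \cite{Shifted} evaluated the sum for one family of candidates in each classical type. We reprove his three theorems, starting from the defining series.

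Let $\Phi_r$ be one of $A_r,B_r,C_r,D_r$. Denote its set of positive coroots by $\Psi^+$ and their number by $N_r$. We identify a coroot $\beta$ with the linear form $\beta(m)=\sum_i b_i(\beta)m_i$, where the $b_i(\beta)$ are its simple-coroot coefficients. Up to an exponential factor, the Witten zeta function is the meromorphic continuation of
\[
 \xi_{\Phi_r}(s)=\sum_{m\in\N^r}\ \prod_{\beta\in\Psi^+}\beta(m)^{-s},
 \qquad \N=\{1,2,\ldots\}.
\]
Put $M=N_r-2$ in type $A$ and $M=N_r-1$ in the other types. The point $q$ under study is
\[
 q_r^A=\frac{r-4}{\binom{r+1}2-2},\qquad
 q_r^D=\frac{r-3}{r(r-1)-1},\qquad
 q_r^{BC}=\frac{r-3}{r^2-1},
\]
according to the type; each denominator is $M$. With $h=\pi q/2$, write
\[
 [\nu]=\sin(\nu h),\qquad [m]!=[1][2]\cdots[m],\qquad
 \sbinom mi=\frac{[m]!}{[i]!\,[m-i]!}.
\]
Let $\zeta$ be the Riemann zeta function, and let
\begin{equation}\label{eq:Selberg}
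 S_n(a,b,\gamma)=\prod_{j=0}^{n-1}
 \frac{\Gamma(a+j\gamma)\Gamma(b+j\gamma)\Gamma(1+(j+1)\gamma)}
 {\Gamma(a+b+(n+j-1)\gamma)\Gamma(1+\gamma)}.
\end{equation}
We write $[(s-q)^{-2}]f$ for a Laurent coefficient of $f$.

\begin{theorem}[Type $A$]\label{thm:A}
Let $r\geq5$ and $q=q_r^A$. If $r\notin\{12,20\}$, then $\xi_{A_r}$ has a simple pole at $q$, with residue
\begin{equation}\label{eq:A-residue}
 (-1)^r2^{r-1}\frac{q(1-q)\zeta(q)\zeta(q-2)}{5(1+2q)M}\,
 \frac{[2]^2[r-3]!\,([r]!)^2}{[1]\,[2r]!}\,
 \frac{S_{r-3}(1-2q,1-2q,-q/2)}{(r-3)!}.
\end{equation}
In ranks $12$ and $20$ the pole is double, and
\begin{align*}
 [(s-2/19)^{-2}]\xi_{A_{12}}
 &=\frac{\cP^{\mathrm{sum}}_{12,6}}{228}\Res_{s=2/19}\xi_{A_6}(s)>0,\\
 [(s-1/13)^{-2}]\xi_{A_{20}}
 &=\frac{\cP^{\mathrm{sum}}_{20,5}}{3120}\Res_{s=1/13}\xi_{A_5}(s)<0.
\end{align*}
Here $\cP^{\mathrm{sum}}_{r,L}>0$ is the sum of face integrals defined in Section~\ref{sec:double}. Its value is \eqref{eq:outer-sum}.
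\end{theorem}

\begin{theorem}[Type $D$]\label{thm:D}
Let $r\geq4$ and $q=q_r^D$. If $r\ne8$, then $\xi_{D_r}$ has a simple pole at $q$, with residue
\begin{equation}\label{eq:D-residue}
 -\frac{q(1+q)\zeta(q-2)}{2^{r+1+q}(1+2q)M}\,
 \frac{[2]\,[r-2]!}{\prod_{\nu=1}^r\cos(\nu h)}\,
 \frac{S_{r-2}\bigl((r-1)q-\tfrac12,1-2q,-q/2\bigr)}{(r-2)!}.
\end{equation}
This number is negative for $r=5,6,7$ and positive otherwise. In rank $8$ the pole is double, and
\[
 [(s-1/11)^{-2}]\xi_{D_8}
 =\frac{S_3(3/22,10/11,-1/22)}{10560}\Res_{s=1/11}\xi_{D_4}(s)>0.
\]
\end{theorem}

\begin{theorem}[Types $B$ and $C$]\label{thm:BC}
Let $r\geq4$. At $q_r^{BC}$, the functions $\xi_{B_r}$ and $\xi_{C_r}$ are holomorphic if $r\notin\{7,11\}$, and have at most a simple pole if $r\in\{7,11\}$.
\end{theorem}

\paragraph{Main steps of the proof.}
Two observations shorten the argument. The first is analytic. If each coroot has its own exponent, a residue is a meromorphic function on a hyperplane and may be computed on any open part of it. We choose exponents for which the summand vanishes to high order on the boundary of the face. There the residue comes from the constant term of Poisson summation, and integration by parts has no boundary terms. The double poles are found by restricting the same residue formula to a line.

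The second observation concerns the chamber integrals. Three chambers that differ in the position of one variable satisfy the law of sines, which gives one symmetric product formula for all chambers. Each quadratic chamber sum then becomes a difference operator of order $m$ applied to a trigonometric polynomial of degree $m+3$. The operator is applied twice in type $A$ and once in the other types.

\paragraph{Organization.}
The residue formula is proved in Section~\ref{sec:local}, and the faces that contribute to it are listed in Section~\ref{sec:supports}. Section~\ref{sec:chambers} contains three computations common to all types. Section~\ref{sec:A} completes the proof of Theorem~\ref{thm:A}, and Section~\ref{sec:BCD} proves the other two theorems.

\subsection{Relation to earlier work}
Theorems~\ref{thm:A}--\ref{thm:BC} are Theorems~1.1--1.3 of \cite{Shifted}; Appendix~\ref{app:comparison} matches the formulas. The cancellation question goes back to Au \cite{Au}. For the meromorphic continuation, see \cite{Essouabri,KMT}.

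We keep the plan of \cite{Shifted}, which passes from faces to Selberg chambers and then to sine sums. From that paper we also take the root-counting inequality, the centering of pairs and its justification by varying exponents, the vector fields used to integrate by parts, the coordinates on the faces, and the observation that a difference operator leaves only four terms of the type-$A$ sum. None of its results is assumed.

The simplifications are the following. The proof in \cite{Shifted} rests on four theorems of \cite{Generic}, obtained from a Schwinger representation, a wonderful-model resolution, Mellin--Barnes integrals, and recursive flag residues. Lemmas~\ref{lem:poles} and~\ref{lem:period} prove what is needed from two of those theorems directly, and the other two are not needed. Lemma~\ref{lem:period} also replaces the regularized twisted cycles. The two support classifications become one, as do the two insertion identities and the three chamber recurrences. Finally, Lemma~\ref{lem:sine} replaces both the convolution argument in type $A$ and the $q$-Chu--Vandermonde and contiguous-relation arguments used for the other types in \cite{Shifted,Walls}.

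The tools are classical. Continuation by Euler--Maclaurin summation goes back to Mahler \cite{Mahler}, and the sector coordinates to Hepp and Speer \cite{Hepp,Speer}. Poisson summation is applied to interior sectors in \cite{Generic}, where a related choice of exponents is used to prove nonvanishing. Lemma~\ref{lem:insertion} follows Aomoto's method \cite{Aomoto}, and Lemma~\ref{lem:chambers} is a symmetric form of the contour argument of Dotsenko and Fateev \cite{DF,FW}.

We quote two evaluations. Selberg's integral \cite[Theorem~8.1.1]{AAR} states that, for $a,b,\gamma>0$, the integral of $\prod_i x_i^{a-1}(1-x_i)^{b-1}\prod_{i<j}|x_i-x_j|^{2\gamma}$ over $(0,1)^n$ is \eqref{eq:Selberg}. The finite $q$-binomial theorem \cite[Corollary~10.2.2]{AAR}, in base $e^{2\ii h}$, reads
\begin{equation}\label{eq:binomial}
 \sum_{i=0}^m\sbinom mi w^i
 =\prod_{\nu=0}^{m-1}\bigl(1+we^{\ii(m-1-2\nu)h}\bigr).
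\end{equation}

\section{Local residue formula}\label{sec:local}
A \emph{support} is a nonempty set $S\subseteq\{1,\ldots,r\}$, and $J$ denotes its complement. Let $R(S)$ be the set of coroots that involve some $m_i$ with $i\in S$, and put $N(S)=|R(S)|$. The other positive coroots form the set $\Psi_J^+$ of the parabolic subsystem $\Phi_J$. For $\bs=(s_\beta)_{\beta\in\Psi^+}$, define
\[
 F(m)=\prod_\beta\beta(m)^{-s_\beta},\qquad
 Z(\bs)=\sum_{m\in\N^r}F(m),\qquad
 \Lambda_S=\sum_{\beta\in R(S)}s_\beta-|S|.
\]
Let $\bq=(q,\ldots,q)$. We call $S$ \emph{incident} if $\ell_S=-\Lambda_S(\bq)=|S|-N(S)q$ is a nonnegative integer.

\subsection{Location of the poles}
On the sector $m_1\geq\cdots\geq m_r>0$, put $m_k=(\rho_k\cdots\rho_r)^{-1}$ and $S_k=\{1,\ldots,k\}$. A coroot whose first variable is $m_i$ equals $m_i$ times a polynomial in $\rho_1,\ldots,\rho_{r-1}$ that is positive on $[0,1]^{r-1}$. Hence
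\begin{equation}\label{eq:sector}
 F(m)\dd m=\psi(\rho_1,\ldots,\rho_{r-1};\bs)
 \prod_{k=1}^r\rho_k^{\Lambda_{S_k}-1}\dd\rho,
\end{equation}
where $\psi$ is smooth and nonzero on the closed cube and entire in $\bs$. The other orderings of the variables give the other maximal chains of supports. Comparison with the integral over $[1,\infty)^r$ shows that $Z$ converges on the convex set where all $\Re\Lambda_S>0$.

Repeated integration by parts shows that, for any smooth $\psi$ on $[0,1]^j$,
\begin{equation}\label{eq:Mellin}
 \frac1{\Gamma(\lambda_1)\cdots\Gamma(\lambda_j)}
 \int_{[0,1]^j}\psi(\rho)\prod_k\rho_k^{\lambda_k-1}\dd\rho
 \quad\text{is entire in }\lambda,
\end{equation}
and that holomorphic dependence on further parameters is preserved.

\begin{lemma}[Only nested supports give multiple poles]\label{lem:poles}
The function $Z$ continues meromorphically to all $\bs$. Locally it is a finite sum of holomorphic multiples of products $\prod_{S\in\mathfrak f}\Gamma(\Lambda_S)$, where $\mathfrak f$ is a chain of supports, possibly empty. The same holds for every parabolic subsystem.
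\end{lemma}
\begin{proof}
Fix an even $p\geq2$. Writing the boundary terms of the Euler--Maclaurin formula as integrals gives
\[
 \sum_{m\geq1}f(m)=\sum_{k=0}^p\int_1^\infty\omega_k(x)f^{(k)}(x)\dd x,
\]
where $\omega_k=B_k/k!$ is constant for $k<p$ and $\omega_p(x)=(B_p-B_p(\{x\}))/p!$ is bounded. Suppose first that all $\Re s_\beta>1$, and apply this formula in every variable. Then $Z$ is a finite sum of integrals of $\prod_i\omega_{k_i}(m_i)\,\partial^kF$ over the sectors of $[1,\infty)^r$.

Consider the sector above, on which $\rho\in(0,1]^r$. The quotient $m^k\partial^kF/F$ is a polynomial in $\bs$ and the ratios $b_i(\beta)m_i/\beta(m)$, so it is smooth on the closed cube. Let $j$ be the first index with $k_j=p$, or $j=r+1$ if there is none. The nonconstant weights $\omega_{k_i}(m_i)$ depend only on $\rho_j,\ldots,\rho_r$, and $m^{-k}$ is a monomial divisible by $(\rho_j\cdots\rho_r)^p$. By \eqref{eq:sector}, the integral over these variables converges whenever all $\Re\Lambda_S>-p$. What remains is an integral of the form \eqref{eq:Mellin} in $\rho_1,\ldots,\rho_{j-1}$. Since $p$ is arbitrary, the lemma follows.
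\end{proof}

\subsection{Periods and residues}
Fix a proper support $S$ and an integer $\ell\geq0$. Put $d=|S|$ and let $H$ be the hyperplane $\Lambda_S+\ell=0$. Write $m=(u,z)\in\R^S\times\R^J$ and $\bar\beta(u)=\beta(u,0)$, and expand in $z$:
\[
 G(u,z)=\prod_{\beta\in R(S)}\beta(u,z)^{-s_\beta}=\sum_\nu G_\nu(u)z^\nu.
\]
Let $\cR_k$ be the span of the rational functions $1/(\bar\beta_1\cdots\bar\beta_k)$ with $\beta_1,\ldots,\beta_k\in R(S)$. Then $G_\nu\in G_0\cR_{|\nu|}$ and $\partial_{u_i}(G_0\cR_{k-1})\subseteq G_0\cR_k$, with coefficients polynomial in $\bs$.

For $\bs\in H$, every $f\in G_0\cR_\ell$ is homogeneous of degree $-d$. Its \emph{period} is
\[
 \Pi[f]=\int_{u>0,\ 0\leq\log\sigma(u)\leq1}f(u)\dd u,
\]
where $\sigma>0$ is continuous and homogeneous of degree one on the open orthant. Polar coordinates show that the choice of $\sigma$ does not matter. In unimodular linear coordinates of which $\sigma$ is one, $\Pi[f]$ is the integral over the others at $\sigma=1$. Finally, put
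\[
 Z_{J,\nu}=\sum_{z\in\N^J}z^\nu\prod_{\beta\in\Psi_J^+}\beta(z)^{-s_\beta}.
\]
This is the function $Z$ of $\Phi_J$ at shifted exponents, so it is meromorphic.

\begin{lemma}[Periods and the residue formula]\label{lem:period}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] The map $R\mapsto\Pi[G_0R]$ continues to a meromorphic family of linear forms on $\cR_\ell$, parametrized by $H$. For $R=1/(\bar\beta_1\cdots\bar\beta_\ell)$, the continuation equals the integral wherever that converges absolutely. This happens if $\Re\Lambda_T>0$ for all supports $T\subsetneq S$. If $\bq\in H$ and no such $T$ is incident, the family is holomorphic at $\bq$.
\item[\textup{(b)}] If $f\in G_0\cR_{\ell-1}$, then $\Pi[\partial_{u_i}f]=0$.
\item[\textup{(c)}] The restriction of $(\Lambda_S+\ell)Z$ to $H$ is $\sum_{|\nu|=\ell}\Pi[G_\nu]Z_{J,\nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ be the highest coroot; it involves every variable. Use $\Lambda_S$ and the $s_\beta$ with $\beta\ne\theta$ as coordinates. Put $p=d+\ell+1$, fix $A>N_r+\ell+p$, and define a convex open set $\Omega$ by $\Re\Lambda_S>-\ell-1$ and
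\[
 \begin{cases}
 \Re s_\beta<-A&\text{for the simple coroots indexed by }S,\\
 \Re s_\beta>A&\text{for the simple coroots indexed by }J,\\
 0<\Re s_\beta<1&\text{for the other }\beta\ne\theta.
 \end{cases}
\]
Then $\Re s_\theta>0$ on $\Omega$, and $\Omega$ meets both $H$ and the domain of convergence of $Z$. On the sphere $|u|=1$, the form $\bar\theta$ is bounded below and every $\bar\beta$ dominates some $u_i$. So for $\bs\in\Omega$, the elements of $G_0\cR_k$ are $O(\prod_iu_i^{A-N_r-k})$ on that sphere. For $k\leq\ell$, their extensions by zero are therefore of class $C^p$ on $\R^d\setminus\{0\}$. In particular, all periods converge on $\Omega\cap H$.

(a) Apply \eqref{eq:sector} to $G_0/(\bar\beta_1\cdots\bar\beta_\ell)$ in the variables $u$, with $\sigma=\min_iu_i$. The period becomes a sum of the integrals in \eqref{eq:Mellin}, with $\psi$ nowhere zero. Each exponent $\lambda_k$ is some $\Lambda_T$, $T\subsetneq S$, plus a nonnegative integer. These integrals converge absolutely exactly when all $\Re\lambda_k>0$, and \eqref{eq:Mellin} gives the remaining claims.

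By continuation, it now suffices to prove (b) and (c) on $\Omega\cap H$.

(b) Take $\sigma=|u|$. By the divergence theorem, $\Pi[\partial_{u_i}f]$ is the difference of the fluxes through two concentric spheres. They are equal because $f$ has degree $1-d$.

(c) Every factor of $G$ that involves $z$ has $\Re s_\beta>0$, and $\beta(u,z)\geq\bar\beta(u)$ for $z\geq0$. Taylor's formula therefore gives, locally uniformly on $\Omega$,
\[
 G(u,z)=\sum_{|\nu|\leq\ell}G_\nu(u)z^\nu
 +O\bigl(|z|^{\ell+1}|u|^{-d-\Re\Lambda_S-\ell-1}\bigr).
\]
Since $|F/G|\leq\prod_jz_j^{-A}$ on $\N^J$, the remainder contributes to $Z$ a function holomorphic on $\Omega$. The term indexed by $\nu$ contributes $Z_{J,\nu}\sum_uG_\nu(u)$. Let $\chi$ be a smooth radial function that vanishes near $0$ and equals $1$ for $|u|\geq1$. For $\Re\Lambda_S>0$, Poisson summation gives
\[
 \sum_{u\in\N^d}G_\nu(u)=\int\chi G_\nu\dd u
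 +\sum_{k\in\Z^d\setminus\{0\}}\widehat{\chi G_\nu}(k).
\]
The derivatives of $\chi G_\nu$ of order $p$ are integrable throughout $\Omega$. After $p>d$ integrations by parts, the last sum is thus holomorphic on $\Omega$. In polar coordinates, the integral is $\int_{|u|=1}G_\nu$ times the sum of $(\Lambda_S+|\nu|)^{-1}$ and an entire function. Taking the residue along $H$ proves (c).
\end{proof}

\section{Support classification}\label{sec:supports}
Call a rank $r$ \emph{exceptional} if it occurs in one of the following pairs $(r,L)$:
\[
 A:\ (12,6),\ (20,5);\qquad D:\ (8,4);\qquad B,C:\ (7,5),\ (11,4).
\]
In each pair, the ranks $r$ and $L$ have the same value of $q$.

\begin{proposition}[The incident supports]\label{prop:supports}
The incident supports are of two kinds. For a \emph{quadratic} support, $\ell_S=2$, $N(S)=M$, and $J$ is any pair of nonadjacent nodes in type $A$, or any single node in the other types. An \emph{outer} support occurs only in an exceptional rank; it has $\ell_S=0$, and $J$ is any set of nodes with $\Phi_J\simeq\Phi_L$.
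\end{proposition}
\begin{proof}
Let $(c_0,n_0)=(4,2)$ in type $A$ and $(3,1)$ otherwise, and put $x=r-c_0$. Then $1/q=\varphi(x)$, where $\varphi(x)=(N_{x+c_0}-n_0)/x$ equals
\[
 \tfrac12(x+9+16/x),\qquad x+5+5/x,\qquad x+6+8/x
\]
in types $A$, $D$, and $B/C$. Put $C=16,5,8$, respectively.

For an incident support, let $c=|J|+\ell_S$ and $y=c-c_0$. The equation $N(S)q=r-c$ shows that $y<x$, and it can be rewritten as
\[
 |\Psi_J^+|=n_0+y\varphi(x).
\]
Since $\varphi(x)>2$, we have $y\geq0$. The case $y=0$ gives the quadratic supports.

Let $y>0$, so that $c\geq4$. A component of $\Phi_J$ of rank $k\leq c$ has at most $kN_c/c$ positive roots, with equality only for $\Phi_c$. Hence $|\Psi_J^+|\leq N_c$. This says that $\varphi(x)\leq\varphi(y)$, or $xy\leq C$. Equality forces $\Phi_J\simeq\Phi_c$ and $\ell_S=0$, and the factorizations $C=xy$ with $y<x$ give exactly the five pairs $(r,L)$.

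If $xy<C$, the integrality of $y\varphi(x)$ leaves $(x,y)=(4,2)$ in type $A$, and $(2,1)$ and $(4,1)$ in types $B,C$. The first requires $19$ positive roots in rank at most $6$, where the two largest counts are $21$ and $16$. The others require $13$ in rank at most $4$, where the two largest counts are $16$ and $10$. Conversely, the listed supports satisfy the displayed equation.
\end{proof}

For an outer support $U$, let $\cP_U$ be its period $\Pi[G_0]$ at $\bq$. Thus $\cP_U$ is the integral of $\prod_{\beta\in R(U)}\bar\beta^{-q}$ over the simplex $\sum u_i=1$, with respect to all but one of the $u_i$.

\begin{corollary}[Leading Laurent coefficients]\label{cor:Laurent}
If $r$ is not exceptional, then $\xi_{\Phi_r}$ has at most a simple pole at $q$, and
\begin{equation}\label{eq:simple}
 \Res_{s=q}\xi_{\Phi_r}(s)=\frac1M\sum_{S\text{ quadratic}}\ \sum_{|\nu|=2}
 \Pi[G_\nu]\prod_{j\in J}\zeta(q-\nu_j).
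\end{equation}
If $r$ is exceptional, the pole is at most double, each $\cP_U$ is a convergent positive integral, and
\begin{equation}\label{eq:double}
 [(s-q)^{-2}]\xi_{\Phi_r}=\Bigl(\frac1{N_r-N_L}-\frac1M\Bigr)
 \Bigl(\sum_{U\text{ outer}}\cP_U\Bigr)\Res_{s=q}\xi_{\Phi_L}(s).
\end{equation}
\end{corollary}
\begin{proof}
Supports of the same kind have the same size, so they are not nested. Near $\bq$, Lemma~\ref{lem:poles} gives
\[
 Z=f+\sum_S\frac{f_S}{\Lambda_S+2}
 +\sum_U\frac1{\Lambda_U}\Bigl(f_U+\sum_{S\supset U}\frac{f_{US}}{\Lambda_S+2}\Bigr),
\]
where $S$ is quadratic, $U$ is outer, and all the numerators are holomorphic. If there is no outer support, Lemma~\ref{lem:period}(a) and (c) determine $f_S(\bq)$. On the diagonal $\Lambda_S+2=M(s-q)$, which gives \eqref{eq:simple}.

Otherwise put $M'=N(U)=N_r-N_L$. The coefficient in \eqref{eq:double} is $\sum f_{US}(\bq)/(MM')$. On $\Lambda_U=0$, the expression in parentheses equals $\Pi[G_0]Z_{J,0}$, formed for the support $U$. Restrict this identity to the line on which $s_\beta=q$ for $\beta\in R(U)$ and $s_\beta=s$ otherwise. There $\Lambda_S+2=(M-M')(s-q)$ and $Z_{J,0}=\xi_{\Phi_L}(s)$, so
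\[
 \sum_{S\supset U}f_{US}(\bq)=(M-M')\,\cP_U\Res_{s=q}\xi_{\Phi_L}(s).
\]
This proves \eqref{eq:double}. Finally, let $T\subsetneq U$ and $c=r-|T|>L$. As $N_c$ is strictly convex in $c$,
\[
 \frac{N(T)}{|T|}\geq\frac{N_r-N_c}{r-c}>\frac{N_r-N_L}{r-L}=\frac1q.
\]
Thus $\Lambda_T(\bq)>0$, and $\cP_U$ converges by Lemma~\ref{lem:period}(a).
\end{proof}

\section{Chamber periods}\label{sec:chambers}
\subsection{The quadratic coefficient}
Let $S$ be a quadratic support in a nonexceptional rank, and take $\bs=\bq$. By Lemma~\ref{lem:period}, $\Pi$ is a linear form on $G_0\cR_2$ that vanishes on derivatives of elements of $G_0\cR_1$.

Suppose that $G(u,z)=\widetilde G(u+\tau z,z)$, where $\tau$ is linear and $\widetilde G$ is even in each $z_j$. The quadratic parts of $G$ and $\widetilde G$ in $z$ differ by $\frac12\partial_{\tau z}^2G_0$, whose period is zero. We may therefore use the \emph{centered} function $\widetilde G$ in \eqref{eq:simple}.

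On all faces but one, there will be linear coordinates $(X,v_1,\ldots,v_n)$, with $X>0$, in which $G_0$ is a constant multiple of
\begin{equation}\label{eq:face}
 X^{1-\delta\lambda}\prod_i|v_i|^{\delta a-1}|X^\delta-v_i^\delta|^{-2q}
 \prod_{i<j}|v_i^\delta-v_j^\delta|^{-q},\qquad \delta\in\{1,2\}.
\end{equation}
Moreover, $X$ and the linear factors of $X^\delta-v_i^\delta$ and $v_i^\delta-v_j^\delta$ will be multiples of forms $\bar\beta$. In this situation put
\[
 x_i=(v_i/X)^\delta,\qquad y_i=\frac1{1-x_i},\qquad p_k=\sum_iy_i^k,\qquad
 \langle R\rangle=\Pi[G_0X^{-2}R].
\]

\begin{lemma}[Two moments]\label{lem:insertion}
We have
\[
 \langle p_1\rangle=-\frac{\lambda}{2q}\langle1\rangle,\qquad
 \langle p_2\rangle=\frac{\lambda(\lambda+4a-5-8q)}{10q(1+2q)}\langle1\rangle.
\]
\end{lemma}
\begin{proof}
By partial fractions, $1/X$, $y_i/X$, and $v_iy_i/X^2$ lie in $\cR_1$. The identities $x_iy_i=y_i-1$ and $(y_i-y_j)/(x_i-x_j)=y_iy_j$ give
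\begin{align*}
 \partial_X(G_0/X)&=-\delta G_0X^{-2}\{\lambda+2qp_1\},\\
 \partial_X(G_0p_1/X)&=-\delta G_0X^{-2}\{p_2+(\lambda-1)p_1+2qp_1^2\},\\
 4\sum_i\partial_{v_i}(G_0v_iy_i/X^2)
 &=\delta G_0X^{-2}\{(4+10q)p_2+(4a-4-8q)p_1-2qp_1^2\}.
\end{align*}
So $\langle\,\cdot\,\rangle$ vanishes on the three expressions in braces. The first gives $\langle p_1\rangle$, and the sum of the other two gives $\langle p_2\rangle$.
\end{proof}

\subsection{A product formula for the chamber integrals}\label{sec:product}
In this subsection $s$ is a variable and the brackets $[\nu]$ are formed with $h=\pi s/2$. Fix $0<a<1$, define $c$ by $a+b+c=1+(n-1)s$, and put
\[
 W(x)=\prod_{i=1}^n|x_i|^{a-1}|1-x_i|^{b-1}\prod_{i<j}|x_i-x_j|^{-s},
 \qquad (t)_m=\prod_{\nu=0}^{m-1}\sin(\pi t-\nu h).
\]
For $i+j+k=n$, let $K(i,j,k)$ be the integral of $W$ over the set of $x_1<\cdots<x_n$ with $i$ points in $(-\infty,0)$, $j$ in $(0,1)$, and $k$ in $(1,\infty)$. Since $|x_i-x_j|\leq(1+|x_i|)(1+|x_j|)$, all these integrals converge in the nonempty open region
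\begin{equation}\label{eq:region}
 b>0,\qquad c>0,\qquad -1<s<0.
\end{equation}
Selberg's integral and the substitution $x_i\mapsto1/x_i$ give
\begin{equation}\label{eq:reference}
 K(0,n,0)=\frac{S_n(a,b,-s/2)}{n!},\qquad
 K(0,0,n)=\frac{S_n(c,b,-s/2)}{n!}.
\end{equation}

\begin{lemma}[Law of sines for chambers]\label{lem:chambers}
The product
\begin{equation}\label{eq:invariant}
 [i]!\,[j]!\,[k]!\,(a)_{i+j}(b)_{j+k}(c)_{k+i}\,K(i,j,k)
\end{equation}
has the same value for all triples with sum $n$. In particular, every $K(i,j,k)$ continues meromorphically in $(b,s)$.
\end{lemma}
\begin{proof}
Assume \eqref{eq:region}. Let $i+j+k=n-1$, and fix $n-1$ points distributed accordingly. As a function of the remaining variable $x$, the density $W$ continues from large negative $x$ to the upper half-plane, where it is $O(|x|^{-1-c})$. The integral of this branch along $\R$ is zero. From left to right, its argument increases by $2h$ at each fixed point, by $\pi(1-a)$ at $0$, and by $\pi(1-b)$ at $1$.

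Now integrate over the fixed points. Summing the phases in each interval by means of $\sum_{\mu=0}^me^{2\ii\mu h}=e^{\ii mh}[m+1]/[1]$, we obtain $Q=e^{\ii A}P+e^{-\ii B}R$, where
\begin{align*}
 P&=[i+1]K(i+1,j,k),& A&=\pi a-(i+j)h,\\
 Q&=[j+1]K(i,j+1,k),& B&=\pi b-(j+k)h,\\
 R&=[k+1]K(i,j,k+1),& C&=\pi c-(k+i)h.
\end{align*}
The numbers $P,Q,R$ are real and $A+B+C=\pi$. Multiplying the relation by $e^{\ii B}$ or $e^{-\ii A}$ and taking imaginary parts gives $Q\sin B=P\sin C$ and $Q\sin A=R\sin C$. Hence
\[
 P\sin C\sin A=Q\sin A\sin B=R\sin B\sin C.
\]
This says that \eqref{eq:invariant} agrees at $(i+1,j,k)$, $(i,j+1,k)$, and $(i,j,k+1)$. Such steps connect all triples.
\end{proof}

On the section $X=1$, the substitution $x_i=v_i^\delta$ turns \eqref{eq:face} times $\dd v$ into $\delta^{-n}W\dd x$, with $(b,s)=(1-2q,q)$. We may use it to identify $\langle1\rangle$ with a multiple of a chamber integral even when the integral diverges. Indeed, vary $(b,s)$ through the exponents of $X^\delta-v_i^\delta$ and $v_i^\delta-v_j^\delta$, and adjust the exponent of $X$ so as to stay on $H$. The substitution is valid in \eqref{eq:region}, and the resulting identity continues meromorphically. By Lemma~\ref{lem:period}(a), both sides are holomorphic at the required point. The same argument applies to the outer periods in Section~\ref{sec:double}.

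\subsection{A difference operator}
For $m\geq1$, define
\[
 \nabla f(x)=\sum_{i=0}^m(-1)^i\sbinom mi f\bigl(x+(\tfrac m2-i)h\bigr),
 \qquad
 g(x)=\prod_{\nu=0}^{m+2}\sin\bigl(x+(\nu-1-\tfrac m2)h\bigr).
\]

\begin{lemma}[Two finite sine sums]\label{lem:sine}
Suppose $[m]!\neq0$, and put $\phi_1=(m+1)x$ and $\phi_3=(m+3)x$. Then
\begin{align}
 \nabla g(x)&=\frac{[m]!}{4[1]}\bigl\{[m+3]\sin\phi_1-[m+1]\sin\phi_3\bigr\},
 \label{eq:nabla1}\\
 \nabla^2g(x)&=2^{m-2}\frac{([m]!)^2}{[1]^2}
 \bigl\{[1][m+3]\sin(\phi_1+\tfrac{m\pi}2)-[m+1]^2\sin(\phi_3+\tfrac{m\pi}2)\bigr\}.
 \label{eq:nabla2}
\end{align}
\end{lemma}
\begin{proof}
The real function $g$ has frequencies $m+3,m+1,\ldots,-m-3$, and its expansion begins
\[
 g(x)=(2\ii)^{-m-3}\Bigl(e^{\ii\phi_3}-\frac{[m+3]}{[1]}e^{\ii\phi_1}+\cdots\Bigr).
\]
By \eqref{eq:binomial}, $\nabla$ multiplies $e^{\ii kx}$ by $\prod_{\nu=0}^{m-1}2\ii\sin\bigl((k-m+1+2\nu)h/2\bigr)$. This multiplier vanishes for $k=m-1,m-3,\ldots,1-m$. It is $(2\ii)^m[m]!$ for $k=m+1$ and $(2\ii)^m[m+1]!/[1]$ for $k=m+3$. Only the two displayed terms and their conjugates survive, and they give both formulas.
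\end{proof}

\section{Type \texorpdfstring{$A$}{A}: residue evaluation}\label{sec:A}
We prove Theorem~\ref{thm:A}. Regard $m_1,\ldots,m_r$ as the gaps between $r+1$ points on a line. The coroots are then the distances between these points.

\subsection{The simple poles}
Let $r\notin\{12,20\}$ and $n=r-3$. For a quadratic support, place the two short pairs at $\pm z_1/2$ and $X\pm z_2/2$, with $X>0$, and the other points at $v_1<\cdots<v_n$. At $z=0$ the change from $u$ to $(X,v)$ is unimodular, and $G_0$ is \eqref{eq:face} with $\delta=1$, $a=1-2q$, and $\lambda=1+4q$. The quadratic supports correspond bijectively to the triples with $i+j+k=n$, and $\langle1\rangle=K(i,j,k)$.

In these coordinates $G$ is even in $z_1$ and in $z_2$, so it is centered. A point $v$ and the second pair contribute the factor $((X-v)^2-z_2^2/4)^{-q}$. The coefficient of $z_2^2$ is therefore $\frac q4G_0X^{-2}(2+p_2)$. By Lemma~\ref{lem:insertion}, its period is
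\[
 \frac q4\Bigl(2-\frac{6(1+4q)}{5(1+2q)}\Bigr)\langle1\rangle
 =\frac{q(1-q)}{5(1+2q)}\langle1\rangle.
\]
Using the coordinates $X-v_i$ in place of $v_i$ gives the same period for the coefficient of $z_1^2$. Thus \eqref{eq:simple} becomes
\begin{equation}\label{eq:A-raw}
 \Res_{s=q}\xi_{A_r}(s)=\frac{2q(1-q)\zeta(q)\zeta(q-2)}{5(1+2q)M}
 \sum_{i+j+k=n}K(i,j,k).
\end{equation}

None of $[1],\ldots,[2r]$ vanishes. Otherwise $2/q=r+5+16/(r-4)$ would be an integer at most $2r$, which forces $r=12$ or $20$. Here $a=b=1-2q$ and $c=rq-1$, so
\[
 (a)_m=(b)_m=\frac{[m+3]!}{[3]!},\qquad (c)_m=(-1)^m\frac{[2r]!}{[2r-m]!}.
\]
Lemma~\ref{lem:chambers} gives
\[
 K(i,j,k)=K(0,n,0)\frac{[n]!}{[2r]!}(-1)^{i+k}\sbinom ri\sbinom rk
 \,[j+1][j+2]\cdots[j+r+3].
\]
If $0\leq i,k\leq r$ and $j=n-i-k$ is negative, then $j\geq-r-3$ and the last product vanishes. So we may sum over all $0\leq i,k\leq r$. With $m=r$ and $x=(r-2)h/2$, that product is $g(x+(r-i-k)h)$, and the double sum is $\nabla^2g(x)$. The relation $(r^2+r-4)h=(r-4)\pi$ gives
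\[
 \phi_3+\tfrac{r\pi}2=(r-2)\pi-h,\qquad \phi_1+\tfrac{r\pi}2=(r-2)\pi-(r-1)h.
\]
Since $[r+1]^2-[r-1][r+3]=[2]^2$, formula \eqref{eq:nabla2} yields
\begin{equation}\label{eq:A-sum}
 \boxed{\ \sum_{i+j+k=n}K(i,j,k)
 =(-1)^r2^{r-2}\frac{[2]^2[r-3]!\,([r]!)^2}{[1]\,[2r]!}\,K(0,n,0).\ }
\end{equation}

Equations \eqref{eq:reference}, \eqref{eq:A-raw}, and \eqref{eq:A-sum} prove \eqref{eq:A-residue}. All its gamma arguments are positive because $rq<2$, and $\zeta$ is negative on $(-2,1)$. The residue is therefore nonzero. For $r=5$ and $6$ we have $2rh<\pi$, so all the sines are positive and the residue has sign $(-1)^r$.

\subsection{The double poles}\label{sec:double}
Let $(r,L)=(12,6)$ or $(20,5)$, and put $m=r-L$; then $q=2/(r+L+1)$. The outer supports are the complements of the $m+1$ blocks of $L$ consecutive nodes. Define $\cP^{\mathrm{sum}}_{r,L}=\sum_U\cP_U$, which is positive by Corollary~\ref{cor:Laurent}. The first factor in \eqref{eq:double} is
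\[
 \frac1{57}-\frac1{76}=\frac1{228}\qquad\text{or}\qquad
 \frac1{195}-\frac1{208}=\frac1{3120}.
\]
With the signs just found for $A_6$ and $A_5$, this proves the two double-pole formulas and their signs.

It remains to evaluate $\cP^{\mathrm{sum}}_{r,L}$. On an outer face, $L+1$ points coincide, say at $0$, and $i$ of the other $m$ points lie to their left. If $i<m$, take the section on which the rightmost point is $1$. Then $\cP_U=K(i,j,0)$, with $i+j=n=m-1$, $s=q$, and
\[
 a=1-(L+1)q=nq/2,\qquad b=1-q,\qquad c=nq/2.
\]
We have $(a)_n=[n]!$, $(b)_j=[j+1]!/[1]$, and $(c)_i=[n]!/[j]!$, all nonzero since $mh<\pi$. Lemma~\ref{lem:chambers} gives $\cP_U=\sbinom mi K(0,n,0)$. By reflection this also holds for $i=m$. Taking $w=1$ in \eqref{eq:binomial}, we conclude that
\begin{equation}\label{eq:outer-sum}
 \boxed{\ \cP^{\mathrm{sum}}_{r,L}
 =\frac{2^mS_{m-1}(1-q,(m-1)q/2,-q/2)}{(m-1)!}
 \prod_{\nu=0}^{m-1}\cos\frac{(2\nu-m+1)h}2.\ }
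\end{equation}
This completes the proof of Theorem~\ref{thm:A}.\qed

\section{Types \texorpdfstring{$B$, $C$, and $D$}{B, C, and D}: residue evaluation}\label{sec:BCD}
We prove Theorems~\ref{thm:D} and~\ref{thm:BC}. Put $n=r-2$, and let $\varepsilon$ be $0$ in type $D$ and $1$ in types $B,C$. Use coordinates with $m_i=t_i-t_{i+1}$ for $i<r$, and with $m_r=2t_r$, $t_r$, or $t_{r-1}+t_r$ in types $B$, $C$, or $D$. The product of the coroots is $\prod_it_i^\varepsilon\prod_{i<j}(t_i^2-t_j^2)$, times $2^r$ in type $B$. In the next two subsections $r$ is not exceptional.

\subsection{The wall periods}
Consider first $J=\{r\}$ in types $B,C$. The function $G$ is even in $t_r$, and $G_0$ is a multiple of $\prod_{i<r}t_i^{-3q}\prod_{i<j<r}(t_i^2-t_j^2)^{-q}$. The centered quadratic coefficient is a multiple of
\[
 G_0\sum_{i<r}t_i^{-2}=-\frac1{1+3q}\sum_{i<r}\partial_{t_i}(G_0/t_i),
\]
so this wall contributes nothing. In type $D$, the map $t_r\mapsto-t_r$ shows that $J=\{r\}$ contributes as much as $J=\{r-1\}$.

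For $J=\{i\}$ with $i<r$, put $t_i=X+z/2$ and $t_{i+1}=X-z/2$, and call the other coordinates $v_1,\ldots,v_n$. Then $G$ is even in $z$. Up to a constant independent of $i$, which is $2^{-q}$ in type $D$, the function $G_0$ is \eqref{eq:face} with
\[
 \delta=2,\qquad a=\tfrac12(1-\varepsilon q),\qquad
 \lambda=\tfrac12\bigl(1+(1+2\varepsilon)q\bigr).
\]
The coefficient of $z^2$ is
\[
 \frac q4G_0\Bigl(\frac\varepsilon{X^2}+\sum_j\frac1{(X-v_j)^2}+\sum_j\frac1{(X+v_j)^2}\Bigr)
 =qG_0X^{-2}\Bigl(\frac\varepsilon4+p_2-\frac{p_1}2\Bigr).
\]
By Lemma~\ref{lem:insertion}, its period is $\kappa\langle1\rangle$ with $\kappa$ independent of $i$. In type $D$,
\[
 \kappa=-\frac{q(1+q)}{8(1+2q)}.
\]

Squaring maps the section $X=1$ of the $i$th wall onto the chamber of $K(0,n-i+1,i-1)$. Put $\mathcal K=\sum_{j=0}^nK(0,j,n-j)$. In types $B,C$ each chamber is covered once, so the residue is a multiple of $\mathcal K$. In type $D$ each chamber is covered twice: by the two signs of $t_r$ if $i\leq r-2$, and by the walls $r-1$ and $r$ otherwise. Since $\dd u=2\dd X\dd v$ in that type, \eqref{eq:simple} gives
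\begin{equation}\label{eq:D-raw}
 \Res_{s=q}\xi_{D_r}(s)=2^{2-n-q}\,\frac{\kappa\,\zeta(q-2)}M\,\mathcal K.
\end{equation}

\subsection{The chamber sum}
Put $C_\nu=\cos((\nu+\varepsilon)h)$. The numbers $C_0,\ldots,C_{n+2}$ are positive, because $(n+3)q<1$. Here $\pi c=(2n+2+\varepsilon)h-\pi/2$, so
\[
 (a)_j=C_0\cdots C_{j-1},\qquad
 (c)_n/(c)_{n-j}=(-1)^jC_{n+3}\cdots C_{n+2+j}.
\]
Lemma~\ref{lem:chambers}, with common factors cancelled before specializing, gives
\[
 K(0,j,n-j)=(-1)^j\sbinom nj\frac{C_j\cdots C_{j+n+2}}{C_0\cdots C_{n+2}}K(0,0,n).
\]
With $m=n$ and $x=\pi/2-(n+1+\varepsilon)h$, the numerator is $g(x+(n/2-j)h)$. Moreover $M=(n+1)(n+1+\varepsilon)+n+\varepsilon$ and $Mh=(n-1)\pi/2$. Hence $\phi_1=\pi+(n+\varepsilon)h$ and $\phi_3=2\pi-(n+2+\varepsilon)h$, and \eqref{eq:nabla1} yields
\begin{equation}\label{eq:BCD-sum}
 \boxed{\ \mathcal K=\frac{[n]!\,\bigl\{[n+1][n+2+\varepsilon]-[n+3][n+\varepsilon]\bigr\}}
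 {4\,[1]\,C_0\cdots C_{n+2}}\,K(0,0,n).\ }
\end{equation}
The expression in braces is $0$ for $\varepsilon=1$ and $[1][2]$ for $\varepsilon=0$.

\subsection{Completion of the proofs}
In types $B,C$, the residue vanishes in every nonexceptional rank by \eqref{eq:BCD-sum}. This includes ranks $4$ and $5$, so \eqref{eq:double} vanishes in ranks $11$ and $7$. Theorem~\ref{thm:BC} follows.

In type $D$, equations \eqref{eq:reference}, \eqref{eq:D-raw}, and \eqref{eq:BCD-sum} give \eqref{eq:D-residue}, which has the sign of its Selberg factor. The only gamma arguments that can fail to be positive are $(\nu q-1)/2$ with $n+3\leq\nu\leq2n+2$. They exceed $-1/2$, and they have the sign of $\nu-1/q$, where $1/q=n+4+5/(n-1)$. For $n\ne6$ none is zero. Three are negative if $n=3,4,5$, and two otherwise. This proves the assertions for $r\ne8$.

For $D_8$, the only outer face is $t_5=\cdots=t_8=0$. The coordinates $t_1>\cdots>t_4>0$ are unimodular on it, and $G_0=\prod_it_i^{-8q}\prod_{i<j}(t_i^2-t_j^2)^{-q}$ with $q=1/11$. Setting $t_1=1$ and squaring the other variables gives the convergent Selberg integral
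\[
 \cP_U=\frac{S_3(3/22,10/11,-1/22)}{2^3\cdot3!}.
\]
The first factor in \eqref{eq:double} is $1/44-1/55=1/220$, and the residue of $\xi_{D_4}$ is positive. This completes the proof of Theorem~\ref{thm:D}.\qed

\section{Conclusion}
The three theorems come from one calculation. The exceptional ranks correspond to the factorizations of $16$, $5$, and $8$ into unequal factors. In the other ranks the residue is a multiple of $\nabla^2g$ in type $A$ and of $\nabla g$ in the remaining types, and $\nabla g$ vanishes at the point required by types $B$ and $C$.

As in \cite{Shifted}, holomorphy for $B_7$, $C_7$, $B_{11}$, and $C_{11}$ is left open. We have not treated the auxiliary results of that paper on chamber sums of higher even degree, which are not part of the three theorems.

\appendix
\section{Comparison of formulas}\label{app:comparison}
The type-$A$ residue is written in \cite{Shifted} as
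\[
 \frac{q\zeta(q)\zeta(q-2)}{4M}\,\frac{\Sigma_r}{\Omega_r}\,\kappa_nK(0,n,0),
 \qquad
 \kappa_n=\frac{8(n^2+5n+10)}{5(n^2+11n+4)}=\frac{8(1-q)}{5(1+2q)},
\]
where $n=r-3$ and
\[
 \Sigma_r=-\frac{2^{r-2}[r-3]!\,[2]^3[3]}{[r+1][r+2][r+3]},\qquad
 \Omega_r=(-1)^{r-3}\frac{[2r]!\,[3]!}{[r+3]!\,[r]!}.
\]
The quotient $\Sigma_r/\Omega_r$ is the coefficient in \eqref{eq:A-sum}, so this is \eqref{eq:A-residue}. In type $D$, the constants $\kappa_D$ and $F_0(q)$ of \cite{Shifted} are our $\kappa$ and the coefficient in \eqref{eq:BCD-sum}, and the residue given there is \eqref{eq:D-raw}.

\end{document}
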